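\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\sk}[1]{\langle #1\rangle}

\title[Short proofs for reconstruction from test sets]{Short proofs for the
reconstruction of geometric objects from test sets}
\author{Claude}
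\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Test sets $T_1,\ldots,T_n\su\R^d$ reconstruct the members of a family of sets
if the Lebesgue measures of $A\cap T_1,\ldots,A\cap T_n$ determine the member
$A$. Elekes, Keleti and M\'ath\'e proved that for the translates of a bounded
measurable set $E$ of positive measure the least possible $n$ is $d$, with no
further assumption if $d\ge3$, and under a regularity assumption if $d\le2$.
We give a short proof of this theorem. For $d\ge2$ the test sets are made of
blocks of evenly spaced layers, and they are verified by a summation by parts
and the continuity of translation in $L^1$.

The same construction shows that $d+1$ test sets reconstruct the magnified
copies of any such $E$ when $d\ge3$. This was known for $d\ge4$.

Finally, we obtain their theorem on $2k+1$ test sets for $k$-dimensional
families by a short Baire category argument.
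\end{abstract}

\maketitle

\section{Introduction}

How many volume measurements does it take to locate a set of known shape?
Elekes, Keleti and M\'ath\'e \cite{EKM} studied this question of geometric
tomography in the following form. We write $\la^d$ for Lebesgue measure on
$\R^d$, and $\la=\la^1$.

\begin{defi}
Given a family $\A$ of measurable subsets of $\R^d$ of finite measure, an
element of $\A$ \emph{can be reconstructed using $n$ test sets} if the map
\[
A\mapsto\big(\la^d(A\cap T_1),\ldots,\la^d(A\cap T_n)\big)
\]
is injective on $\A$ for some measurable $T_1,\ldots,T_n\su\R^d$.
\end{defi}

Their main theorem says that exactly $d$ test sets are needed to reconstruct a
translate of a bounded measurable set $E\su\R^d$ of positive measure. Here $E$
is arbitrary if $d\ge3$, it has rectifiable boundary of finite length if $d=2$,
and it is a finite union of intervals if $d=1$ \cite[Corollaries 5.9 and 5.16,
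Theorem 2.4]{EKM}. Our aim is to give a simpler proof of this result
(Theorem~\ref{t:main}). The proof occupies
Sections~\ref{s:line}--\ref{s:radon} and quotes no result of \cite{EKM}.

For $d\ge2$ we keep their reduction to one variable. If $f$ is the function that
measures the sections of $E$ orthogonal to a given direction, one looks for
$T\su\R$ such that $\int_Tf(x-b)\,dx$ is strictly increasing in $b$. Finding $T$
for an absolutely continuous $f$ is the central step. In \cite[Section 3]{EKM}
it takes five lemmas: $f'$ is approximated by smooth functions of controlled
variation, the cost of this is recorded by a functional $K(\eps,f')$, and $T$ is
built greedily so that $\chi_T$ imitates a smooth increasing function.

We keep the idea that the density of $T$ should increase, but we write $T$ down
directly. On $[k,k+1]$ it is a comb of $N_k$ equal, evenly spaced teeth of total
length $c_k$. Any strictly increasing sequence $(c_k)$ in $(0,1)$ will do. After
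a summation by parts the derivative of $\int_Tf(x-b)\,dx$ becomes
\[
\sum_{k\in\Z}(c_k-c_{k-1})f(k-b),
\]
up to an error that is small when the $N_k$ are large. No approximation of $f'$
has to be constructed, and the only estimate is Lemma~\ref{l:comb}, a form of
Fej\'er's classical lemma on rapidly oscillating periodic functions.

It remains to find directions in which $f$ is absolutely continuous. For
$d\ge3$ we use Plancherel's theorem, as in \cite{EKM}. In the plane we use their
inequality \eqref{e:strip}, but replace the projection theorem for rectifiable
sets by a change of variable. On the line we combine their idea of a test set
that is invariant under a semigroup with Baire's theorem.

The last two proofs of the paper are not needed for the main theorem. They
simplify the other two positive results of \cite{EKM}. The first of these says
that $d+1$ test sets reconstruct a magnified copy $aE+v$ ($a\ge1$, $v\in\R^d$)
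if $d\ge4$, or if $d\ge2$ and $E$ is convex or a polytope. In
Section~\ref{s:magn} the same combs give this result, and they also settle
$d=3$ for arbitrary $E$ (Theorem~\ref{t:magn}). This answers a part of
\cite[Question 8.4]{EKM}.

The second says that $2k+1$ test sets suffice for a sufficiently regular
$k$-dimensional family, and it was proved by a multiscale random construction.
In Section~\ref{s:freedom} we show that typical test sets work
(Corollary~\ref{c:freedom}). The argument is modelled on Ma\~n\'e's projection
theorem \cite{Mane}; see also \cite{HK}. Baire category has been applied to
measurable colourings in the related work \cite{AGLM,La}. For instance, Laso\'n
\cite{La} partitions $\R^d$ into $2d+3$ measurable sets that distinguish all
axis-parallel cubes.

\section{Reconstruction of a translate of a finite union of intervals}
\label{s:line}

\begin{notation}
Let $\M$ be the space of measurable subsets of $\R^d$ modulo nullsets, with the
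complete metric $\rho(S,T)=\int_{S\triangle T}e^{-|x|}\,dx$. Convergence in $\M$
is convergence in measure on bounded sets. The map $(T,g)\mapsto\int_Tg$ is
continuous on $\M\times L^1(\R^d)$.
\end{notation}

Intervals are always bounded and nondegenerate.

\begin{theorem}\label{t:line}
If $E\su\R$ is a finite union of intervals, then $F_T(b)=\la((E+b)\cap T)$ is
strictly increasing for some measurable $T\su\R$.
\end{theorem}

\begin{proof}
Up to a nullset, $E$ is a disjoint union of intervals
$[\alpha_j,\alpha_j+\ell_j]$, $1\le j\le n$. For $p<q$ we have
\[
F_T(q)-F_T(p)=\sum_{j=1}^n\int_p^q
\big(\chi_T(b+\alpha_j+\ell_j)-\chi_T(b+\alpha_j)\big)\,db.
\]
Let $\U\su\M$ be the nonempty closed family of those $T$ for which
$T+\ell_j\su T$ modulo a nullset for all $j$. For $T\in\U$ all the integrands
are non-negative almost everywhere, so $F_T$ is non-decreasing. By Baire's
theorem it suffices to show, for rational $p<q$, that the relatively open set
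$\{T\in\U:F_T(p)<F_T(q)\}$ is dense in $\U$.

Let $G$ be the set of non-negative integer combinations of
$\ell_1,\ldots,\ell_n$. Given $T\in\U$ and an interval $J\su[p,q]+\alpha_1$
shorter than $\ell_1$, put
\[
T'=\big(T\sm(J-G)\big)\cup(J+\ell_1+G).
\]
Then $T'\in\U$, since $\U$ contains $T$, $\R\sm(J-G)$ and $J+\ell_1+G$, and is
closed under finite unions and intersections. The set $T'$ misses $J$ and
contains $J+\ell_1$. So the first integrand for $T'$ equals $1$ on $J-\alpha_1$,
and $F_{T'}(p)<F_{T'}(q)$. Finally, $G$ has finitely many points in each bounded
set, so $T'\to T$ as $\la(J)\to0$.
\end{proof}

\section{Reconstruction of a translate of a function}\label{s:function}

For $k\in\Z$, $0<c<1$ and a positive integer $N$, define the \emph{comb}
\[
S(k,c,N)=\bigcup_{j=0}^{N-1}\Big[k+\frac jN,\;k+\frac{j+c}N\Big].
\]
For $h\in L^1(\R)$ let
$\omega_h(\delta)=\sup_{|s|\le\delta}\int_\R|h(x+s)-h(x)|\,dx$. This quantity is
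unchanged when $h$ is translated, and it tends to $0$ with $\delta$.

\begin{lemma}\label{l:comb}
If $h\in L^1(\R)$ and $S=S(k,c,N)$, then
\[
\Big|\int_Sh-c\int_k^{k+1}h\Big|\le2\omega_h(1/N).
\]
\end{lemma}

\begin{proof}
Cut $[k,k+1]$ into $N$ equal intervals $J$. Since $\la(S\cap J)=c/N$,
\[
\int_{S\cap J}h-c\int_Jh=N\int_{S\cap J}\int_J\big(h(x)-h(y)\big)\,dy\,dx.
\]
Put $y=x+s$ and sum over $J$. The absolute value of the sum is at most
\[
N\int_{-1/N}^{1/N}\int_\R|h(x)-h(x+s)|\,dx\,ds\le2\omega_h(1/N).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:function}
Let $f\ge0$ be an absolutely continuous function on $\R$ with compact nonempty
support. Then $F(b)=\int_Tf(x-b)\,dx$ is strictly increasing for some locally
finite union of intervals $T$.
\end{theorem}

\begin{proof}
After a translation and a dilation we may assume that $f>0$ on $[0,1]$. Let $f$
vanish outside $[-L,L]$, and fix a strictly increasing sequence $(c_k)_{k\in\Z}$
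in $(0,1)$. The locally finite sum
\[
M(b)=\sum_k(c_k-c_{k-1})f(k-b)
\]
is continuous. It is positive, because $[b,b+1]$ contains an integer. Hence we
can choose positive integers $N_k$ with
\[
2\omega_{f'}(1/N_k)\le2^{-|k|-2}\min_{|b-k|\le L+1}M(b).
\]
Let $S_k=S(k,c_k,N_k)$ and $T=\bigcup_kS_k$.

Fix $b$ and put $h(x)=f'(x-b)$. A tooth $[\alpha,\beta]$ of $T$ contributes
$\int_{\alpha-b}^{\beta-b}f$ to $F(b)$, and so it contributes
$f(\alpha-b)-f(\beta-b)=-\int_\alpha^\beta h$ to $F'(b)$. Writing
$e_k=\int_{S_k}h-c_k\int_k^{k+1}h$ and summing by parts, we get
\begin{equation}\label{e:key}
F'(b)=\sum_kc_k\big(f(k-b)-f(k+1-b)\big)-\sum_ke_k=M(b)-\sum_ke_k.
\end{equation}
If $|b-k|>L+1$ then $e_k=0$. Otherwise $|e_k|\le2^{-|k|-2}M(b)$ by
Lemma~\ref{l:comb}. Since $\sum_k2^{-|k|-2}=3/4$, it follows that
$F'(b)\ge M(b)/4>0$.
\end{proof}

\section{Radon transforms and reconstruction of a translate of a set}
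\label{s:radon}

\begin{notation}
Let $E\su\R^d$ be bounded and measurable, where $d\ge2$. For
$\theta\in S^{d-1}$ write $\pi_\theta(x)=\sk{x,\theta}$. The \emph{Radon
transform} $f_\theta(t)=\la^{d-1}(E\cap\pi_\theta^{-1}(t))$ is defined for
almost every $t$. We call it absolutely continuous if it agrees almost
everywhere with an absolutely continuous function, and then $f_\theta$ denotes
that function.
\end{notation}

\begin{lemma}\label{l:fourier}
If $d\ge3$, then for almost every $\theta$ the function $f_\theta$ is absolutely
continuous and $f_\theta'\in L^2$.
\end{lemma}

\begin{proof}
Fubini's theorem gives $\widehat{f_\theta}(r)=\widehat{\chi_E}(r\theta)$. By
Plancherel's theorem in polar coordinates,
\[
\int_{S^{d-1}}\int_\R|\widehat{f_\theta}(r)|^2|r|^{d-1}\,dr\,d\theta
=2\la^d(E)<\infty.
\]
As $\widehat{f_\theta}$ is bounded and $d-1\ge2$, we get
$r\widehat{f_\theta}(r)\in L^2$ for almost every $\theta$. For these $\theta$
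the compactly supported function $f_\theta$ has a weak derivative in $L^2$, and
so it is absolutely continuous \cite[Theorem 8.2]{Br}.
\end{proof}

Length means the Hausdorff measure $\cH^1$. A set is \emph{rectifiable} if
countably many Lipschitz curves cover $\cH^1$-almost all of it. We use the change
of variable formula for a Lipschitz function $g$ on an interval and a Borel set
$Z\su\R$ (see \cite[Chapter 3]{EG}):
\begin{equation}\label{e:area}
\int_{g^{-1}(Z)}|g'|=\int_Z\#g^{-1}(y)\,dy.
\end{equation}

\begin{lemma}\label{l:plane}
If $d=2$ and $\partial E$ is rectifiable and has finite length, then $f_\theta$
is absolutely continuous for all but countably many $\theta$.
\end{lemma}

\begin{proof}
Passing to the closure changes $E$ by a nullset and does not enlarge its
boundary, so let $E$ be closed. Consider the finite Borel measure
$\mu_\theta(Z)=\cH^1(\partial E\cap\pi_\theta^{-1}(Z))$ on $\R$. Take the
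segments parallel to $\theta$ that join the lines $\pi_\theta=s$ and
$\pi_\theta=t$, where $s<t$. Each segment with exactly one endpoint in $E$ meets
$\partial E$. Projection along $\theta$ does not increase length, so
\begin{equation}\label{e:strip}
|f_\theta(t)-f_\theta(s)|\le\mu_\theta([s,t]).
\end{equation}
Thus it suffices to prove that $\mu_\theta\ll\la$.

Cover $\cH^1$-almost all of $\partial E$ by curves $\gamma_1,\gamma_2,\ldots$
parametrized by arc length, and put $g_n=\pi_\theta\circ\gamma_n$. For fixed
$n$, the sets $\{s:|\gamma_n'(s)|=1,\ \gamma_n'(s)\perp\theta\}$ belonging to
non-parallel directions are disjoint, so only countably many of them have
positive measure. Hence, for all but countably many $\theta$, every $g_n'$ is
nonzero almost everywhere. For such a $\theta$ and a Borel nullset $Z$, formula
\eqref{e:area} shows that each $g_n^{-1}(Z)$ is a nullset. Its image under
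$\gamma_n$ has length zero, and therefore $\mu_\theta(Z)=0$.
\end{proof}

\begin{theorem}[Elekes, Keleti and M\'ath\'e]\label{t:main}
Let $E\su\R^d$ be a bounded measurable set of positive measure. If $d=2$, assume
that $\partial E$ is rectifiable and has finite length. If $d=1$, assume that
$E$ is a finite union of intervals. Then a translate of $E$ can be reconstructed
using $d$ test sets, and not using fewer.
\end{theorem}

\begin{proof}
For $d=1$ use Theorem~\ref{t:line}. For $d\ge2$, Lemmas~\ref{l:fourier} and
\ref{l:plane} provide linearly independent $\theta_1,\ldots,\theta_d$ for which
the $f_{\theta_i}$ are absolutely continuous. These functions are non-negative
and compactly supported, with integral $\la^d(E)>0$. Let $T_i$ be the set given
by Theorem~\ref{t:function} for $f_{\theta_i}$, and let
$V_i=\pi_{\theta_i}^{-1}(T_i)$. By Fubini's theorem,
\[
\la^d((E+v)\cap V_i)=\int_{T_i}f_{\theta_i}(t-\sk{v,\theta_i})\,dt.
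\]
This number determines $\sk{v,\theta_i}$, so $V_1,\ldots,V_d$ determine $v$.

For every measurable $V$ the function $v\mapsto\la^d((E+v)\cap V)$ is
continuous. So $n<d$ test sets would give a continuous injection $\R^d\to\R^n$,
contrary to the invariance of domain.
\end{proof}

\section{Reconstruction of a magnified copy of a set}\label{s:magn}

When $f$ is stretched by an unbounded factor, one comb has to serve a
non-compact family of functions. But a fixed comb then sees only a small part of
the variation of $f$, and for that part the trivial estimate is enough.

\begin{theorem}\label{t:stretch}
Let $f$ be as in Theorem~\ref{t:function}, and let $W(t)$ be the supremum of
$\int_I|f'|$ over the intervals $I$ of length at most $t$. Suppose that
\begin{equation}\label{e:W}
W(t)=o\big(\log^{-2}(1/t)\big)\qquad(t\to0).
\end{equation}
Then there is a locally finite union of intervals $T$ such that
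$F_a(b)=\int_Tf(\frac{x-b}a)\,dx$ is strictly increasing in $b$ for every
$a\ge1$.
\end{theorem}

\begin{proof}
Replacing $f(x)$ by $f(x_0+\delta x)$, and $T$ by a dilate, we may again assume
that $f>0$ on $[0,1]$ and $f=0$ outside $[-L,L]$. Choose $c_k\in(0,1)$ such that
$c_k-c_{k-1}$ is a positive constant multiple of $1/((|k|+2)\log^2(|k|+2))$. The
function
\[
M(a,b)=\sum_k(c_k-c_{k-1})f\Big(\frac{k-b}a\Big)
\]
is continuous and positive for $a\ge1$. Since $[b,b+a]$ contains at least $a/2$
integers, there is $\eta>0$ such that
\[
M(a,b)\ge\eta\log^{-2}a\qquad\text{if }a\ge2\text{ and }|b|\le(L+1)a.
\]
By \eqref{e:W} we can fix $A\ge2$ so that $W(2/\sqrt a)<\frac\eta4\log^{-2}a$
for all $a>A$. The sets
\[
P_k=\{(a,b):1\le a\le A(|k|+1)^2,\ |b-k|\le aL+1\}
\]
are compact. Choose $N_k$ with $2\omega_{f'}(1/N_k)\le2^{-|k|-2}\min_{P_k}M$,
and let $T=\bigcup_kS(k,c_k,N_k)$.

Fix $a\ge1$ and $b$. Identity \eqref{e:key} for $f(\cdot/a)$ reads
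$F_a'(b)=M(a,b)-\sum_ke_k$, where now $h(x)=\frac1af'(\frac{x-b}a)$. Since
$\omega_h\le\omega_{f'}$, Lemma~\ref{l:comb} shows that the terms $|e_k|$ with
$(a,b)\in P_k$ add up to at most $\frac34M(a,b)$.

Suppose that $e_k\ne0$ for some other $k$. Every such $k$ satisfies
$|b-k|\le aL+1$, and hence $a>A(|k|+1)^2$. It follows that $a>A$,
$|b|\le(L+1)a$ and $[k,k+1]\su[-\sqrt a,\sqrt a]$. As
$|e_k|\le\int_k^{k+1}|h|$, these remaining terms add up to at most
\[
\int_{-\sqrt a}^{\sqrt a}|h|\le W(2/\sqrt a)<\tfrac14M(a,b).
\]
In either case $F_a'(b)>0$.
\end{proof}

\begin{remark}
This contains \cite[Theorem 4.1]{EKM}. The assumption there is that, for every
$\eps>0$, the function $f'$ lies within $\eps$ in $L^1$ of a compactly supported
function of variation at most $C_1\exp(C_2\eps^{-1/3})$, for some $C_1,C_2>0$.
It gives $W(t)\le\eps+tC_1\exp(C_2\eps^{-1/3})$, and the choice
$\eps=(2C_2/\log(1/t))^3$ yields $W(t)=O(\log^{-3}(1/t))$.
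\end{remark}

\begin{theorem}\label{t:magn}
Let $E\su\R^d$, $d\ge2$, be a bounded measurable set of positive measure. If
$d=2$, assume that $\partial E$ is covered by finitely many closed convex
curves; for example, $E$ may be convex or a polygon. Then a set $aE+v$ with
$a\ge1$ and $v\in\R^d$ can be reconstructed using $d+1$ test sets, and not using
fewer.
\end{theorem}

\begin{proof}
We first check \eqref{e:W} for $f_\theta$, for almost every $\theta$. If
$d\ge3$, then Lemma~\ref{l:fourier} and the Cauchy--Schwarz inequality give
$W(t)=O(t^{1/2})$.

If $d=2$, let $\gamma$ be one of the convex curves, parametrized by arc length,
and let $g=\pi_\theta\circ\gamma$. The integral
$\int_{S^1}|\sk{u,\theta}|^{-1/2}\,d\theta$ has the same finite value for all
unit vectors $u$. So by Fubini's theorem $\int|g'|^{-1/2}<\infty$ for almost
every $\theta$. Since $g$ takes almost every value at most twice, H\"older's
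inequality and \eqref{e:area} give, for every interval $I$,
\[
\la(g^{-1}(I))\le\Big(\int_{g^{-1}(I)}|g'|\Big)^{1/3}
\Big(\int|g'|^{-1/2}\Big)^{2/3}\le C_\theta\,\la(I)^{1/3}.
\]
Summing over the curves gives $\mu_\theta(I)=O(\la(I)^{1/3})$. By
Lemma~\ref{l:plane} and \eqref{e:strip} we have
$\int_I|f_\theta'|\le\mu_\theta(I)$, so $W(t)=O(t^{1/3})$.

Now apply Theorem~\ref{t:stretch} in $d$ linearly independent directions
$\theta_i$ to get sets $T_i$, and put $V_i=\pi_{\theta_i}^{-1}(T_i)$. The test
set $\R^d$ determines $a$, and then
\[
\la^d((aE+v)\cap V_i)=
a^{d-1}\int_{T_i}f_{\theta_i}\Big(\frac{t-\sk{v,\theta_i}}a\Big)\,dt
\]
determines $\sk{v,\theta_i}$. The lower bound again follows from the invariance
of domain, since $(a,v)\mapsto\chi_{aE+v}$ is a continuous injection into $L^1$.
\end{proof}

\section{Reconstruction in families with $k$ degrees of freedom}
\label{s:freedom}

\begin{notation}
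For a subset $X$ of a metric space, the upper box dimension $\overline{\dim}_BX$
is the infimum of those $s$ for which $X$ can be covered by $O(\eps^{-s})$ balls
of radius $\eps$ as $\eps\to0$. The packing dimension $\dim_PX$ is the infimum
of $\sup_i\overline{\dim}_BX_i$ over the countable covers $(X_i)$ of $X$.
\end{notation}

\begin{theorem}\label{t:typical}
Let $\A$ be a family of measurable subsets of $\R^d$ of finite measure such
that, for distinct $A,B\in\A$, one of $A\sm B$ and $B\sm A$ contains a ball.
Suppose that $\{\chi_A:A\in\A\}$ has packing dimension less than $n/2$ in
$L^1(\R^d)$. Then the tuples $(T_1,\ldots,T_n)$ that reconstruct an element of
$\A$ form a residual subset of $\M^n$.
\end{theorem}

\begin{proof}
Write $\A$ as a countable union of families $\A_i$ of upper box dimension less
than $n/2$ in $L^1$. For each $i$, $j$ and each cube $Q$ with rational vertices,
let $D$ be the closure in $L^1$ of
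\[
\{\chi_A-\chi_B:A\in\A_i,\ B\in\A_j,\ Q\su A\sm B\}.
\]
Then $D$ is compact, $\overline{\dim}_BD<n$, and every $g\in D$ equals $1$
almost everywhere on $Q$. For distinct $A,B\in\A$, one of $\pm(\chi_A-\chi_B)$
lies in one of these countably many sets $D$. So it suffices to prove, for each
$D$, that the tuples satisfying
\begin{equation}\label{e:separate}
\Big(\int_{T_1}g,\ldots,\int_{T_n}g\Big)\ne0\qquad\text{for all }g\in D
\end{equation}
form a dense open subset of $\M^n$.

Openness follows from the compactness of $D$. For density, take any tuple
$(T_m)$ and an arbitrarily small cube $Q'\su Q$. The vectors
$\big({-\int_{T_m\sm Q'}g}\big)_{m=1}^n$, $g\in D$, form a Lipschitz image of
$D$, which is a nullset in $\R^n$. Choose $t\in[0,\la^d(Q')]^n$ outside it.
Change each $T_m$ inside $Q'$ to a set $T_m'$ with $\la^d(T_m'\cap Q')=t_m$.
Then $\int_{T_m'}g=t_m+\int_{T_m\sm Q'}g$ for $g\in D$, so $(T_m')$ satisfies
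\eqref{e:separate}.
\end{proof}

This implies the general form \cite[Theorem 7.5]{EKM} of the theorem on $2k+1$
test sets.

\begin{cor}\label{c:freedom}
Let $\C$ be a family of nonempty compact subsets of $\R^d$ with
$\dim_P\C<\infty$ in the Hausdorff metric $d_H$. Suppose that each $K\in\C$ is
the closure of its interior and that $\overline{\dim}_B\partial K\le b$, where
$b<d$ is fixed. Then an element of $\C$ can be reconstructed using
$n=\lfloor2\dim_P\C/(d-b)\rfloor+1$ test sets. In particular, $2k+1$ test sets
suffice if $\dim_P\C\le k$ and $b=d-1$.
\end{cor}

\begin{proof}
If $K,K'\in\C$ and $K\not\su K'$, then the interior of $K$ is not contained in
$K'$, so $K\sm K'$ contains a ball. Choose $s>\dim_P\C$ and $\beta\in(b,d)$ with
$s/(d-\beta)<n/2$. For each $K\in\C$ there is an integer $C$ such that the closed
$\delta$-neighbourhood of $\partial K$ has measure at most $C\delta^{d-\beta}$
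for $0<\delta\le1$. Split $\C$ into countably many pieces of upper box dimension
less than $s$, on each of which $C$ is constant.

Every point of $K\triangle K'$ is within $d_H(K,K')$ of
$\partial K\cup\partial K'$. Hence, on each piece,
\[
\|\chi_K-\chi_{K'}\|_1\le2C\,d_H(K,K')^{d-\beta}\qquad\text{if }d_H(K,K')\le1.
\]
So each piece has upper box dimension at most $s/(d-\beta)$ in $L^1$, and
Theorem~\ref{t:typical} applies.
\end{proof}

\section{Open questions}

The arguments above do not remove the regularity assumptions in low dimensions.
The following parts of \cite[Questions 8.3 and 8.4]{EKM} are left open.

\begin{question}
Does Theorem~\ref{t:main} hold for every bounded measurable set of positive
measure when $d=1$ or $d=2$?
\end{question}

For $d=2$ a different idea is needed, since there is a bounded measurable planar
set none of whose Radon transforms agrees almost everywhere with a continuous
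function \cite[Theorem 5.10]{EKM}.

\begin{question}
Is the assumption on $\partial E$ in Theorem~\ref{t:magn} necessary? Can the
range $a\ge1$ be extended to $a>0$?
\end{question}

\end{document}
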